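\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Broken Lines and Holomorphic Discs in Del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Lin's theorem that broken lines compute the Floer theoretic superpotential of a special Lagrangian fibre in a del Pezzo surface. The proof rests on the exactness of the Tian--Yau form, which provides one quantity that is monotone along broken lines and also controls holomorphic discs.
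\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry attaches to a Fano manifold $Y$ a function $W$, the superpotential, which should encode the enumerative geometry of $Y$. For toric $Y$, Cho--Oh \cite{CO} showed that the coefficients of $W$ count holomorphic discs of Maslov index two on a moment fibre. Auroux \cite{A} proposed to replace the moment map by a special Lagrangian fibration on the complement of an anticanonical divisor $D$. The counts then jump along walls in the base, over which the fibres bound discs of Maslov index zero. For a del Pezzo surface and a smooth $D$, such a fibration was constructed by Collins--Jacob--Lin \cite{CJL}.

In tropical geometry the walls are modelled by scattering diagrams \cite{KS1}, and the discs of Maslov index two by broken lines \cite{G,CPS,GHK}. Lin \cite[Theorem 1.2]{Lin} proved that the two pictures agree for the fibration of \cite{CJL}. We reprove his theorem under the same standing assumption, that the singular fibres are nodal or cuspidal.

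\begin{thm}[= Theorem \ref{main}]
Let $L_u$ be a generic fibre and let $\beta\in H_2(Y,L_u)$ satisfy $\beta\cdot D=1$. Then finitely many broken lines of class $\beta$ end at $u$, and their weighted count equals the coefficient $n_\beta(u)$ of the Floer theoretic superpotential.
\end{thm}

The idea is to use a primitive $\lambda$ of the Tian--Yau form. A disc that meets $D$ has infinite area, but it has a finite \emph{energy} $E_\beta=\int_{\partial\beta}\lambda$. Along a broken line the energy grows at least as fast as arc length. We add to it a function $h$ on the base with Lipschitz constant less than one, so that $E_\beta+h$ is still increasing. An application of Stokes' theorem shows that where $E_\beta+h\le 0$, the only holomorphic discs are the small discs normal to $D$ and the only broken lines are straight. The two counts obey the same recursion as one moves backwards along a broken line, and the recursion reaches this region in finitely many steps.

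In \cite{Lin} the finiteness of broken lines is proved first, by studying how affine rays spiral near infinity. The normal discs are then counted by deforming the complex structure to the Calabi model, and the comparison is made by induction on tropical discs. None of these steps is needed here. One elementary lemma (Lemma \ref{bends}) makes the recursion terminate in both Maslov indices, and finiteness comes out of the same induction as the equality. Two short steps, Section \ref{slide} and Lemma \ref{closed}, treat degenerate cases that are left implicit in \cite{Lin}.

No result of \cite{Lin} is used. We rely on the same outside inputs as that paper: the geometry of the fibration (Theorem \ref{input}), the construction of scattering diagrams, the wall-crossing formalism of Floer theory (Theorem \ref{floer}), and the multiple cover formula at a singular fibre of a K3 surface (Theorem \ref{local}). Several ideas are also borrowed. Cutting off the Tian--Yau form and deforming the germ of a singular fibre both come from \cite{Lin}. Following a wall backwards is the attractor flow argument of \cite{KS2,L2}, and monotone quantities are used to control that flow in \cite{B,BDLP}. Sliding a node is the ``moving worm'' of \cite{KS1}. For related correspondences see \cite{BCHL} on Looijenga pairs and \cite{VW} on almost toric manifolds.

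Section 2 describes the fibration and the energy, and Section 3 contains the tropical geometry. The correspondence is proved for Maslov index zero in Section 4 and for Maslov index two in Section 5.

\section{Special Lagrangian Fibrations on Del Pezzo Surfaces}

Let $(Y,J)$ be a del Pezzo surface, $D=S^{-1}(0)$ a smooth anticanonical divisor, and $X=Y\setminus D$. Let $\Omega$ be a holomorphic volume form on $X$ with a simple pole along $D$, and let $\omega$ be the Tian--Yau form \cite{TY}. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\eta=-\Im\Omega$.

A closed geodesic $\ell$ of the flat torus $D$ lies in an annulus, which is Stein. So $\ell$ has a neighbourhood $N_\ell\subset Y$ that is the product of an annulus and a disc, with holomorphic coordinates $x\in\mathbb{C}/\mathbb{Z}$ and $w$ in which $D=\{w=0\}$ and $\ell=\{w=\Im x=0\}$.

\begin{thm}[\cite{HSVZ,CJL}]\label{input}
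After scaling $\omega$ and $\Omega$ by constants, the following hold.
\begin{enumerate}
\item For some hermitian metric on $-K_Y$, the function $\rho=-\log|S|^2$ is a potential on $X$ for a K\"ahler form $\omega_Y$ of $Y$, and
\[\omega=dd^c\big(F(\rho)+\phi\big).\]
Here $F$ is convex, $F'>0$, and $F'(\rho)=\sqrt\rho$ for large $\rho$. The function $\phi$ and its derivatives decay exponentially in $\sqrt\rho$.
\item There is a torus fibration $\pi:X\to B$ on whose fibres $\omega$ and $\eta$ vanish. For the complex structure with holomorphic form $\check\Omega=\omega+i\eta$ and K\"ahler form $\Re\Omega$, it is the complement of an $I_d$ fibre in a rational elliptic surface, where $d=D^2$.
\item There is a family of parallel closed geodesics $\ell$ with the following property. Every sequence of fibres tending to infinity has a subsequence which lies in some $N_\ell$ and, after $w$ is rescaled by suitable constants, converges smoothly to $\mathbb{T}=\{\Im x=0,\ |w|=1\}$.
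\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 3.3]{HSVZ}, and (2) is the main result of \cite{CJL}. In (3), $w$ is chosen with $|S|/|w|$ constant along $\ell$. This part is a weak form of the construction of the fibres in \cite[Theorem 4.23 and Proposition 5.24]{CJL}. There they are obtained from the circle bundles $\{\rho=\mathrm{const}\}$ over the geodesics by a deformation that is exponentially small in $\sqrt\rho$.

Let $L_u=\pi^{-1}(u)$, let $\Delta\subset B$ be the discriminant, and put $B_0=B\setminus\Delta$. We assume that each $p\in\Delta$ is a \emph{node} (type $I_1$) or a \emph{cusp} (type $II$).

\subsection{Consequences of the Asymptotics}

The primitive $\lambda=d^c(F(\rho)+\phi)$ of $\omega$ is closed on each fibre. The \emph{energy} of $m\in H_1(L_u)$ is
\[E_m(u)=\int_m\lambda .\]
For $\beta\in H_2(Y,L_u)$ we write $E_\beta=E_{\partial\beta}$, and we use the same convention for $y_m$ and $v_m$ below.

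For $u$ near infinity, $H_2(N_\ell,L_u)$ is generated by the class $\beta_0$ of a disc normal to $D$. Put $t(u)=-E_{\beta_0}(u)$. Since $\lambda=\sqrt\rho\,d^c\rho+d^c\phi$ and $\int_{\partial\beta_0}d^c\rho\to-1$, Theorem \ref{input} gives
\begin{equation}\label{t}
\sqrt\rho=(1+o(1))\,t(u)\quad\text{on }L_u,\qquad u\to\infty .
\end{equation}

\begin{lem}\label{cutoff}
For large $R$ there are a K\"ahler form $\omega_R$ on $Y$, equal to $\omega$ on $\{\rho\le R^2\}$, and a number $c_R\le R+2$ such that
\begin{equation}\label{area}
\omega_R(\beta)=c_R\,(\beta\cdot D)+E_\beta(u)
\end{equation}
whenever $\rho\le R^2$ on $L_u$. If also $\rho>r^2$ on $L_u$, with $r$ large, then every stable holomorphic disc $f$ of class $\beta$ satisfies
\begin{equation}\label{stokes}
r\int f^*\omega_Y\le C\,\omega_R(\beta),
\end{equation}
where $C$ depends only on $(Y,D)$ and $\omega_Y$.
\end{lem}

\begin{proof}
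Let $F_R$ be convex, equal to $F$ for $\rho\le(R+1)^2$, and linear of slope $c_R\le R+2$ for large $\rho$. Let $\phi_R$ be $\phi$ cut off between $\sqrt\rho=R$ and $\sqrt\rho=R+1$. Put $\omega_R=dd^c(F_R(\rho)+\phi_R)$. This form equals $c_R\omega_Y$ near $D$. By the decay of $\phi$, it is at least $C^{-1}dd^cF_R(\rho)$ with $C$ independent of $R$. Stokes' theorem gives \eqref{area}.

For \eqref{stokes} we may assume that $r^2$ is a regular value of $\rho\circ f$. The surface $\Sigma=\{\rho\circ f\le r^2\}$ avoids $f^{-1}(D)$ and the boundary of the disc. Hence
\[\int_\Sigma f^*dd^cF_R(\rho)=r\int_{\partial\Sigma}f^*d^c\rho=r\int_\Sigma f^*\omega_Y .\]
Outside $\Sigma$ we have $dd^cF_R(\rho)\ge F_R'(\rho)\,\omega_Y\ge r\,\omega_Y$ pointwise.
\end{proof}

\subsection{The Affine Structure on the Base}

Since $H_1(X;\mathbb{Q})=0$, each $m\in H_1(L_u)$ bounds a rational chain in $X$. Let $y_m(u)$ be the integral of $\eta$ over this chain. It is defined up to the countable group $P=\eta(H_2(X;\mathbb{Q}))$. Local branches of the $y_m$ are the coordinates of the \emph{complex affine structure}. The function $Z_m=E_m+iy_m$ is holomorphic, and $dZ_m$ is the period of $\check\Omega$ along $m$.

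Let $v_m$ be the constant vector field with $dy_{m'}(v_m)=\langle m,m'\rangle$. For $m\ne0$, a piece of a flow line of $v_m$ is called an \emph{$m$-segment}. Along it $y_m$ is constant, and we orient the fibres so that $dE_m=|dZ_m|$ there.

Choose small disjoint discs $U_p$ around the points $p\in\Delta$. The \emph{vanishing classes} at a node are the multiples of one primitive class $e$, and at a cusp every class is vanishing. For vanishing $m$ we compute $y_m$ on $U_p$ with the thimble $\delta_m$, so that $Z_m(p)=0$.

The local form of the periods is classical. At a node, $Z_e$ is a local coordinate and the other periods grow logarithmically. At a cusp, $Z_m\sim c_mu^{5/6}$, where $m\mapsto c_m$ is an isomorphism onto a lattice in $\mathbb{C}$. So every branch of $Z_m$ extends continuously to $p$. For vanishing $m$, the locus $\{Z_m>0\}$ consists near $p$ of $m$-segments issuing from $p$, which we call \emph{radial}. Distinct radial segments do not meet in $U_p\setminus\{p\}$.

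\begin{lem}\label{length}
There is a complete metric on $B$ such that $E_m$ increases along every $m$-segment by at least its length, and $|dt|\le1$ near infinity.
\end{lem}

\begin{proof}
By the local forms above, the periods $dZ_m$ with $m\neq0$ are uniformly bounded away from zero on compact subsets of $B$. Near infinity, $m_0=\partial\beta_0$ is the primitive invariant cycle of the $I_d$ fibre. Thus $dZ_m/dZ_{m_0}\in\mathbb{Z}+\mathbb{Z}\tau$ with $\Im\tau\to\infty$, and so $|dZ_m|\ge|dZ_{m_0}|$. Take any length element that is at most $|dZ_m|$ for all $m\ne0$ and equals $|dZ_{m_0}|$ near infinity. Then $|dt|\le1$ there. The metric is complete because $t\to\infty$ by \eqref{t}.
\end{proof}

\subsection{Sliding the Nodes}\label{slide}

We will want the following condition.
\begin{itemize}
\item[(G)] At each node $p$, we have $y_m(p)\notin P$ unless $m$ is vanishing.
\end{itemize}
It can be arranged by a local perturbation. At each node, choose a closed one-form $\sigma$ on $\pi^{-1}(U_p)$ with $\int_m\sigma=\langle m,e\rangle$, and a bump function $\chi$ on $U_p$ equal to $1$ near $p$. Replace $\eta$ by
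\[\eta_s=\eta+s\,d(\chi\sigma).\]
This form is closed and vanishes on the fibres. It changes $y_m$ to $y_m+s\chi\langle m,e\rangle$, and it leaves $P$, the energies and the radial segments unchanged. For small $s$ we obtain a new affine structure. Lemma \ref{length} remains true for it, because $dy_m$ changes only slightly and only on compact annuli. Condition (G) holds for all but countably many $s$.

\section{Tropical Geometry}

\subsection{Wall Structures and the Scattering Diagram}

At $u\in B_0$ we work with series $\sum c_\beta z^\beta$, $\beta\in H_2(Y,L_u)$, that have finitely many terms below each energy. For $a\in H^1(L_u;\mathbb{R})$ put $\partial_az^\beta=a(\partial\beta)z^\beta$.

A \emph{wall} of class $\gamma$, where $\gamma\cdot D=0$, is a compact $\partial\gamma$-segment in $B_0$ on which $E_\gamma>0$ and $y_\gamma\in P$, together with a constant coefficient $a\in H^1(L_u;\mathbb{R})$. Given a collection of walls, let $a^+(u,\gamma)$ be the total coefficient of the walls of class $\gamma$ that leave $u$, and $a^-(u,\gamma)$ that of the walls arriving at $u$. A wall passing through $u$ counts for both. Collections with the same $a^\pm$ are identified. For primitive $m$ put
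\[\theta^\pm_{u,m}=\exp\Big(\sum_{\partial\gamma\in\mathbb{Z}_{>0}m}z^\gamma\partial_{a^\pm(u,\gamma)}\Big).\]
Crossing these walls with velocity $v_{m'}$ applies this automorphism if $\langle m',m\rangle>0$, and its inverse if $\langle m',m\rangle<0$. A \emph{ray} with primitive direction $m$ and function $f$ is the union of walls whose automorphism is $z^\beta\mapsto z^\beta f^{\langle\partial\beta,m\rangle}$.

The \emph{initial classes} at a node are $\pm e$. At a cusp they are $\pm e_1$, $\pm e_2$, $\pm(e_1+e_2)$, where the monodromy is $e_1\mapsto-e_2$, $e_2\mapsto e_1+e_2$. The initial diagram $\fD_{in}$ consists of the radial segments of the initial classes $m$, extended to rays, with the functions $1+z^{\delta_m}$. There are two at a node and five at a cusp.

\begin{definition}
A \emph{wall structure} is a collection of walls with the following properties.
\begin{itemize}
\item[(W1)] Over a compact subset of $B_0$ there are finitely many walls below each energy.
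\item[(W2)] For each $u\in B_0$, the composite of the automorphisms met in going once around $u$ is the identity.
\item[(W3)] For each compact $K\subset B$ there is $\hbar>0$ such that over $K$ the collection agrees with $\fD_{in}$ below energy $\hbar$.
\end{itemize}
\end{definition}

The directions of the walls at $u$ lie in the open half-plane $\{m:E_m(u)>0\}$. So (W2) says that the product of the $\theta^+_{u,m}$ in order of slope equals the product of the $\theta^-_{u,m}$ in the opposite order. By the Baker--Campbell--Hausdorff formula and induction on the energy, this is equivalent to
\begin{equation}\label{scatter}
a^+(u,\gamma)=a^-(u,\gamma)+\sum Q_{\gamma_1,\dots,\gamma_k}\big(a^-(u,\gamma_1),\dots,a^-(u,\gamma_k)\big).
\end{equation}
Here the $Q$ are universal multilinear maps, and the sum runs over decompositions $\gamma=\gamma_1+\dots+\gamma_k$ in which the $\partial\gamma_i$ are not all parallel.

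The \emph{scattering diagram} $\fD$ is obtained from $\fD_{in}$ by adding, at every crossing, the outgoing rays prescribed by \eqref{scatter}; see \cite[Theorem 6]{KS1}. Energies increase along rays and add at crossings, and initial rays can cross only after one of them has left its disc $U_p$. This gives (W3). Lemma \ref{bends} below bounds the number of generations of rays under any given energy, so these rays are finite in number. Thus $\fD$ is a wall structure.

A ray cannot run into $\Delta$ in a vanishing direction, since its energy would tend to zero. Under (G) it cannot run into $\Delta$ at all. So the diagram $\fD_s$ of a slid structure satisfying (G) is always defined. If no ray of $\fD$ runs into a node, then $\fD_s=\fD$ below any given energy once the supports of the $\chi$ are small, because only the initial rays meet them. If some ray does run into a node, the construction needs a convention, and we define $\fD$ as the limit of $\fD_s$ as the supports shrink. The existence of this limit is part of Theorem \ref{zero}.

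\subsection{Trails}

A \emph{trail} from $(u,\beta)$, where $\partial\beta\ne0$, is a path in $B_0$ that starts at $u$, carries the class $\beta$, and moves with velocity $-v_\beta$. At isolated times it may \emph{bend}. A bend replaces the current class $\beta$ by $\beta-\gamma_1-\dots-\gamma_k$, where the $\gamma_i$ are classes of walls through the current point and the $\partial\gamma_i$ are not all parallel to $\partial\beta$. Along a trail the energy drops at every bend, and between bends it drops by at least the distance travelled.

\begin{lem}\label{bends}
Consider the walls of one or two wall structures, and let $K\subset B$ be compact. There is $\hbar>0$ such that the energy drops by at least $\hbar$ along every part of a trail in $K$ that contains four bends.
\end{lem}

\begin{proof}
Only (W3) is used. Take $\hbar$ as in (W3), and so small that each $U_p$ contains the ball of radius $2\hbar$ about $p$. Consider a part of a trail that contains a bend and along which the energy drops by less than $\hbar$. Its length is less than $\hbar$, and each of its bends lies on an initial ray within distance $\hbar$ of the source. So it lies in a single $U_p$, and it bends only where it crosses an initial ray of $p$ transversally.

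Continue an initial class $m$ along this part. The function $y_m$ is piecewise linear in time. At a bend on the ray of class $m'$, its slope changes by a positive multiple of $dy_m(v_{m'})$. This number has the sign of $y_m$, because $y_m$ is linear along that ray and vanishes at $p$. Hence once $y_m$ has crossed zero, $|y_m|$ keeps growing. Every bend is such a crossing for some initial class, and up to sign there are at most three initial classes.
\end{proof}

\begin{prop}\label{unique}
If {\rm(G)} holds, there is at most one wall structure.
\end{prop}

\begin{proof}
Suppose that two wall structures give different coefficients to $\gamma$ along some $\partial\gamma$-segment. Follow the segment backwards for as long as they differ. Since $E_\gamma$ stays positive, we stop after a finite distance, at a point $u$. If $u\in\Delta$, then $\partial\gamma$ is vanishing by (G). So $E_\gamma\to0$, which contradicts (W3).

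Hence $u\in B_0$, and the two structures have the same $a^-(u,\gamma)$ but different $a^+(u,\gamma)$. Some term of the sum in \eqref{scatter} therefore differs. Its $\gamma_i$ are classes of walls through $u$ in one of the structures, and for one of them the coefficients $a^-(u,\gamma_i)$ differ. Bend to this class and repeat. We obtain a trail with infinitely many bends along which the energy stays positive. It has finite length, so it stays in a compact set. This contradicts Lemma \ref{bends}.
\end{proof}

\subsection{Broken Lines}

\begin{definition}
A \emph{broken line} of class $\beta$ ending at $u$ is a trail for $\fD$ from $(u,\beta)$, traversed in reverse, that has finitely many bends and comes from infinity with class $\beta_0$. At each bend the rays of $\fD$ must have a common primitive direction $m$. If $f$ is the product of their functions and the class changes from $\beta'$ to $\beta'+\gamma$, the bend has as its weight the coefficient of $z^\gamma$ in $f^{|\langle\partial\beta',m\rangle|}$, which must be nonzero. The weight of the broken line is the product of these, and $n^{trop}_\beta(u)$ is the sum of the weights.
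\end{definition}

This is the definition of \cite{Lin}, with all classes taken in $H_2(Y,L_u)$. There are no broken lines with $\partial\beta=0$.

Let $P'$ be the $\mathbb{Q}$-span of $P$ and of the values $y_m(p)$, $p\in\Delta$. Call a pair $(u,\beta)$ \emph{generic} if $y_\beta(u)\notin P'$. Call $u$ \emph{generic} if $y_m(u)\notin P'$ for all $m\ne0$; this excludes countably many segments. Along a trail, $y_\beta$ is constant modulo $P$. So a trail from a generic pair consists of generic pairs, avoids $\Delta$, and is transverse to all walls. It also avoids the points where two walls cross, since all $y_m$ lie in $P$ there.

\section{Floer Theory of the Special Lagrangian Fibres}

A class $\beta$ has Maslov index $2\,\beta\cdot D$ \cite[Lemma 3.1]{A}. Since $D$ is ample and intersections are positive, stable discs have nonnegative Maslov index, and those of index zero lie in $X$. A nonconstant disc $\gamma$ of index zero satisfies
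\begin{equation}\label{support}
E_\gamma=\int_\gamma\omega>0,\qquad\int_\gamma\eta=0 .
\end{equation}
In particular a generic fibre bounds no such disc.

\subsection{Wall-Crossing and Fukaya's Trick}

Let $L$ be a Lagrangian torus, with its translation invariant spin structure, in a symplectic four-manifold. Fix an area bound and discard all classes above it. Consider tame almost complex structures for which the stable discs on $L$ stay in a fixed compact set and have nonnegative Maslov index. Call such a structure \emph{clean} if no nonconstant stable disc has index zero.

\begin{thm}[{\cite{FOOO,F,Tu}; see also \cite[Section 6]{L2}, \cite{Yuan}}]\label{floer}
\leavevmode
\begin{enumerate}
\item[(a)] A clean structure defines a number $n_\beta$ for each class $\beta$ of Maslov index two. It is the signed count of the stable discs of class $\beta$ through a point of $L$ whenever these are cut out transversally.
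\item[(b)] A path of structures with clean ends defines an automorphism $\exp(\sum z^\gamma\partial_{a_\gamma})$, where $\gamma$ runs over sums of classes of discs of index zero that occur along the path. It carries the series $\sum n_\beta z^\beta$ of the first end to that of the second.
\item[(c)] This automorphism respects concatenation and depends only on the homotopy class of the path.
\end{enumerate}
These objects are built from the moduli spaces of discs. They depend neither on the taming form nor on the geometry away from the discs.
\end{thm}

\begin{thm}[{\cite[Theorem 4.44]{L1}, \cite[Section 6]{L2}, \cite[Section 4]{L3}}]\label{local}
Let $p$ be a node or a cusp of an elliptic K3 surface, made into a special Lagrangian fibration by hyperK\"ahler rotation. Across a radial segment of primitive class $m$, the wall-crossing automorphism is that of the function $1+z^{\delta_m}$ if $m$ is an initial class, and is trivial otherwise. This holds to any given order in $z^{\delta_m}$ sufficiently near $p$.
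\end{thm}

\begin{prop}\label{F}
The wall-crossing automorphisms of the fibres of $\pi$ form a wall structure $\fF$.
\end{prop}

\begin{proof}
Fix $u_0\in B_0$, a form $\omega_R$ with $R$ large, and an area bound. Following Fukaya \cite{F}, choose diffeomorphisms $\psi_u$ of $Y$, close to the identity, with $\psi_u(L_{u_0})=L_u$. Discs on $L_u$ become discs on $L_{u_0}$ of comparable area for the tame structure $\psi_u^*J$. So Theorem \ref{floer} applies to paths near $u_0$.

By Gromov compactness, over a small neighbourhood of $u_0$ only finitely many classes $\gamma\in H_2(X,L_u)$ contain discs, and each of them contains a stable disc at $u_0$. By \eqref{support}, the fibres that are not clean lie over the corresponding $\partial\gamma$-segments through $u_0$. By Theorem \ref{floer}(c), each half of such a segment has a well-defined crossing automorphism, and the composite around $u_0$ is trivial. Their logarithms define $a^\pm(u_0,\gamma)$. This proves (W1) and (W2).

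For (W3), let $u$ range over a compact subset of $B$. By the monotonicity lemma, a holomorphic disc of small area on $L_u$ stays over a small ball about $u$. Its class is nonzero, so the ball contains some $p\in\Delta$ and the class is a thimble $\delta_m$. By \eqref{support}, $Z_m(u)>0$. Thus the walls of small energy lie on radial segments. These do not meet, so by \eqref{scatter} the coefficients are constant along them.

These constants depend only on the germ along $L_p$ of the elliptic fibration, of $\check\Omega$, and of the hermitian form $\check\omega=\Re\Omega$. Indeed, $J$ is the $\omega$-compatible structure whose anti-invariant two-forms are spanned by $\check\omega$ and $\eta$. This description defines a structure $J$ for any hermitian form $\check\omega$, closed or not. The fibres still have Maslov class zero, and \eqref{support} still holds.

Any two such germs of the same Kodaira type are joined by a path. To see this, put them in Weierstrass form, where the type is a connected condition on the $1$-jets of the coefficients, and interpolate. Along the path, small discs still occur only over radial segments, and these remain disjoint. So a short arc crossing one of them near $p$ can be carried along with clean ends, and its automorphism does not change. We may therefore take the germ from a K3 surface and apply Theorem \ref{local}.
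\end{proof}

\subsection{Correspondence for Maslov Index Zero}

\begin{thm}\label{zero}
$\fF=\fD$.
\end{thm}

\begin{proof}
Slide the nodes so that (G) holds. Let $J_s$ be the almost complex structure near $J$ whose anti-invariant two-forms are spanned by $\Re\Omega$ and $\eta_s$. It is tame for small $s$, it equals $J$ wherever $d\chi=0$, and its discs satisfy \eqref{support} with $\eta_s$ in place of $\eta$. The proof of Proposition \ref{F} thus gives a wall structure $\fF_s$ for the slid affine structure. By Proposition \ref{unique}, $\fF_s=\fD_s$.

Outside the supports of the $\chi$, the functions $y_m$ do not depend on $s$. So the generic fibres there stay clean as $s$ moves to $0$, and Theorem \ref{floer}(c) gives $\fF=\fF_s=\fD_s$ in that region. Now shrink the supports.
\end{proof}

\section{The Superpotential and the Tropical/Holomorphic Correspondence}

For generic $u$ and $\beta\cdot D=1$, define $n_\beta(u)$ by Theorem \ref{floer}(a), using any $\omega_R$ with $R$ large. By \eqref{area}, the superpotential is
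\[W(u)=T^{c_R}\sum_\beta n_\beta(u)\,T^{E_\beta(u)}z^{\partial\beta},\]
where $T$ is the Novikov parameter. So the cut-off enters only through an overall factor.

\begin{lem}\label{infinity}
There are $\epsilon\in(0,1)$ and $t_0$ such that the following hold over $B_\infty=\{t\ge t_0\}$.
\begin{enumerate}
\item Every wall of $\fD$ has energy greater than $\epsilon t$.
\item If $\beta\cdot D=1$ and $E_\beta\le-(1-\epsilon)t$, then $n_\beta=1$ for $\beta=\beta_0$ and $n_\beta=0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a nonconstant stable disc on $L_u$ whose class satisfies $\beta\cdot D\le1$ and $E_\beta\le(\epsilon-\beta\cdot D)\,t$. By \eqref{t}, we may apply Lemma \ref{cutoff} with $r$ and $R$ both equal to $(1+o(1))t$. This gives
\[\int f^*\omega_Y\le C\epsilon+o(1),\qquad u\to\infty .\]
The fibre $L_u$ lies within distance $o(1)$ of a geodesic $\ell$, and the $N_\ell$ can be taken of uniform size. For small $\epsilon$ and large $t$, the monotonicity lemma in $(Y,\omega_Y)$ therefore confines $f$ to $N_\ell$. Its class is then a nonzero multiple of $\beta_0$, and so equals $\beta_0$. In view of Theorem \ref{zero}, this proves (1). It also proves the vanishing in (2).

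It remains to count the discs of class $\beta_0$, which all lie in $N_\ell$. Take a sequence of fibres converging to $\mathbb{T}$ as in Theorem \ref{input}(3). By the maximum principle for $\Im x$ and $|w|$, the rescaled discs stay in a fixed compact set. They cannot bubble, because $\beta_0$ generates the relative homology. The discs of class $\beta_0$ on $\mathbb{T}$ are $\{x=\mathrm{const},\ |w|\le1\}$. They are regular, and exactly one passes through each point of $\mathbb{T}$, with positive sign \cite{CO}. By Gromov compactness and the implicit function theorem, the same holds far along the sequence. Hence $n_{\beta_0}=1$ for large $t$.
\end{proof}

\begin{lem}\label{closed}
If $\partial\beta=0$, then $n_\beta(u)=0$.
\end{lem}

\begin{proof}
Perturb $J$ generically, keeping it clean. The discs of class $\beta$ are then simple \cite{Laz} and regular. With one boundary marked point they form a circle bundle over a $1$-manifold. The evaluation map to $L_u$ is proper away from the finitely many points that lie on spheres of class $\beta$, and its degree is $n_\beta(u)$. The circle fibres map to $\partial\beta=0$, so the fundamental group of each component has cyclic image. The evaluation map of the component therefore lifts to a connected infinite cover of $L_u$. The lift has the same degree over each of the infinitely many lifts of a generic point, and only finitely many of them are attained. So the degree is zero.
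\end{proof}

\begin{thm}\label{main}
Let $u\in B_0$ be generic and let $\beta\in H_2(Y,L_u)$ satisfy $\beta\cdot D=1$. Then finitely many broken lines of class $\beta$ end at $u$, and
\[n_\beta(u)=n_\beta^{trop}(u).\]
\end{thm}

\begin{proof}
By Lemma \ref{closed} we may assume $\partial\beta\ne0$. We prove the statement for all generic pairs $(u,\beta)$. The point $u$ may then lie on a wall, so we let $n_\beta(u)$ mean the value at generic points just before $u$ on its $\partial\beta$-segment. Correspondingly, broken lines do not bend at their endpoints.

Take $\epsilon$ and $t_0$ from Lemma \ref{infinity}, with $t_0$ so large that $|dt|\le1$ on $B_\infty$. Choose $R$ so that $\rho\le R^2$ over $B\setminus B_\infty$, and choose $c>\max\{c_R,t_0\}$. Put
\[
h=\begin{cases}\max\{c,(1-\epsilon)t\}&\text{on }B_\infty,\\ c&\text{elsewhere,}\end{cases}
\qquad\Phi(u,\beta)=E_\beta(u)+h(u).
\]
The function $h$ is $(1-\epsilon)$-Lipschitz. By Lemma \ref{length}, $\Phi$ decreases along a trail by at least $\epsilon$ times the distance travelled, and it also decreases at bends.

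\smallskip
\emph{Step 1: if $\Phi(u,\beta)\le0$, both counts are $1$ when $u\in B_\infty$ and $\beta=\beta_0$, and both are $0$ otherwise.}

For $n_\beta$ this is Lemma \ref{infinity}(2) when $u\in B_\infty$. Elsewhere $\omega_R(\beta)<0$ by \eqref{area}, so there are no discs.

A broken line starts in $B_\infty$ with energy $-t$, and $\Phi$ increases along it. If it reaches $t=t_0$ without bending, then $\Phi=c-t_0>0$ there. If it first bends in $B_\infty$, then by Lemma \ref{infinity}(1) we have, just after the bend,
\[\Phi>-t+\epsilon t+(1-\epsilon)t=0 .\]
So a broken line that ends with $\Phi\le0$ is a straight line of class $\beta_0$ in $B_\infty$. Exactly one such line ends at each point of $B_\infty$.

\smallskip
\emph{Step 2: the two counts satisfy the same recursion.}

Let $\Phi(u,\beta)>0$. Follow the straight trail from $(u,\beta)$. It avoids $\Delta$, so by completeness it reaches a generic point $u''$ with $\Phi(u'',\beta)\le0$. At a point $u'$ between $u''$ and $u$ where it crosses $\fD$, let $m$ and $f$ be the direction and the function of the rays. Let $\kappa(u',\gamma)$ be the coefficient of $z^\gamma$ in $f^{|\langle\partial\beta,m\rangle|}$. Then both $N=n$ and $N=n^{trop}$ satisfy
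\begin{equation}\label{recursion}
N_\beta(u)=N_\beta(u'')+\sum_{u'}\sum_{\gamma\ne0}\kappa(u',\gamma)\,N_{\beta-\gamma}(u').
\end{equation}
For $n^{trop}$, this sorts the broken lines by their last bend. For $n$, it is Theorem \ref{floer}(b) together with Theorem \ref{zero}. Here we use that $\langle\partial(\beta-\gamma),m\rangle=\langle\partial\beta,m\rangle$, so that $v_{\beta-\gamma}$ and $v_\beta$ cross the wall from the same side.

By Step 1, a pair $(u',\beta-\gamma)$ contributes only if it has $\Phi>0$ or $\beta-\gamma=\beta_0$. Either condition bounds $E_\gamma(u')$. So the sum is finite by (W1).

\smallskip
\emph{Step 3: the recursion terminates.}

A trail from $(u,\beta)$ along which $\Phi>0$ has length at most $\Phi(u,\beta)/\epsilon$. It therefore stays in a fixed compact set, on which its energy is bounded below by $-\max h$. By Lemma \ref{bends}, the number of bends of such trails has a finite maximum $b(u,\beta)$. Every pair on the right of \eqref{recursion} is generic, and either has $\Phi\le0$ or has a smaller value of $b$. Step 1 and induction on $b$ now show that the broken lines are finite in number and that $n_\beta(u)=n^{trop}_\beta(u)$.
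\end{proof}

\begin{rmk}
Suppose that $u$ is not generic but $L_u$ bounds no disc of Maslov index zero. Then $n_\beta$ is constant near $u$, and hence so is $n_\beta^{trop}$ at generic points. The equality thus extends to $u$ when limits of broken lines are counted, as in \cite{Lin}.
\end{rmk}

\begin{thebibliography}{FOOO}

\bibitem[A]{A} D. Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem[BCHL]{BCHL} S. Bardwell-Evans, M.-W. M. Cheung, H. Hong and Y.-S. Lin, \emph{Scattering diagrams from holomorphic discs in log Calabi--Yau surfaces}, arXiv:2110.15234.

\bibitem[B]{B} P. Bousseau, \emph{Scattering diagrams, stability conditions, and coherent sheaves on $\mathbb{P}^2$}, arXiv:1909.02985.

\bibitem[BDLP]{BDLP} P. Bousseau, P. Descombes, B. Le Floch and B. Pioline, \emph{BPS dendroscopy on local $\mathbb{P}^2$}, arXiv:2210.10712.

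\bibitem[CPS]{CPS} M. Carl, M. Pumperla and B. Siebert, \emph{A tropical view on Landau--Ginzburg models}, arXiv:2205.07753.

\bibitem[CO]{CO} C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006).

\bibitem[CJL]{CJL} T. C. Collins, A. Jacob and Y.-S. Lin, \emph{Special Lagrangian submanifolds of log Calabi--Yau manifolds}, Duke Math. J. 170 (2021).

\bibitem[F]{F} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010).

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem[G]{G} M. Gross, \emph{Mirror symmetry for $\mathbb{P}^2$ and tropical geometry}, Adv. Math. 224 (2010).

\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).

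\bibitem[HSVZ]{HSVZ} H.-J. Hein, S. Sun, J. Viaclovsky and R. Zhang, \emph{Nilpotent structures and collapsing Ricci-flat metrics on the K3 surface}, J. Amer. Math. Soc. 35 (2022).

\bibitem[KS1]{KS1} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. 244, 2006.

\bibitem[KS2]{KS2} M. Kontsevich and Y. Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.

\bibitem[Laz]{Laz} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem[Lin]{Lin} Y.-S. Lin, \emph{Enumerative geometry of del Pezzo surfaces}, arXiv:2005.08681.

\bibitem[L1]{L1} Y.-S. Lin, \emph{Open Gromov--Witten invariants on elliptic K3 surfaces and wall-crossing}, Comm. Math. Phys. 349 (2017), arXiv:1412.4455.

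\bibitem[L2]{L2} Y.-S. Lin, \emph{Correspondence theorem between holomorphic discs and tropical discs on K3 surfaces}, J. Differential Geom. 117 (2021), arXiv:1703.00411.

\bibitem[L3]{L3} Y.-S. Lin, \emph{On the tropical discs counting on elliptic K3 surfaces with general singular fibres}, Trans. Amer. Math. Soc. 373 (2020), arXiv:1710.10625.

\bibitem[TY]{TY} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Tu]{Tu} J. Tu, \emph{On the reconstruction problem in mirror symmetry}, Adv. Math. 256 (2014).

\bibitem[VW]{VW} S. Venugopalan and C. T. Woodward, \emph{Tropical disk potential for almost toric manifolds}, arXiv:2604.03161.

\bibitem[Y]{Yuan} H. Yuan, \emph{Family Floer program and non-archimedean SYZ mirror construction}, arXiv:2003.06106.

\end{thebibliography}

\end{document}
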